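\documentclass{amsart}
\usepackage{amsthm,amssymb,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fin}{\mathcal{F}in}
\newcommand{\org}{\mathrm{Or}G}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nil}{\mathrm{nil}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Borel cocycles, trace class operators, and assembly maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a group $G$. Write $\cE(G,\cF)$ for its classifying space with respect to a family $\cF$ of subgroups, and $\fin$ for the family of finite subgroups. Let $\cB$ be the algebra of bounded operators on a separable, infinite dimensional complex Hilbert space, and $\cL^1\subset\cB$ the trace class ideal. Yu's theorem (\cite{yu}; in this form, \cite[Theorem 1.3]{cortar}) says that the assembly map
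\begin{equation}\label{intro:kh}
H_p^G(\cE(G,\fin),KH(\cL^1))\otimes\Q\to KH_p(\cL^1[G])\otimes\Q
\end{equation}
is injective for all $p$. The $KH$-isomorphism conjecture of Bartels and L\"uck \cite{balu} would make it bijective. Corti\~nas and Tartaglia \cite{source} showed that its surjectivity has consequences for group rings with arithmetic coefficients. We give a shorter proof of their result.

\begin{thm}[Corti\~nas--Tartaglia]\label{thm:main}
Let $p$ and $n$ be integers of opposite parity, and suppose that \eqref{intro:kh} is onto in degree $p$. Then the following assembly maps are injective.
\begin{itemize}
\item[i)] $H_n^G(\cE(G,\{1\}),K(\Z))\otimes\Q\to K_n(\Z[G])\otimes\Q$.
\item[ii)] $H_n^G(\cE(G,\fin),K(F))\otimes\Q\to K_n(F[G])\otimes\Q$, for any number field $F$.
\end{itemize}
\end{thm}

Injectivity in i) for all $n$ is the $K$-theoretic Novikov conjecture. B\"okstedt, Hsiang and Madsen \cite{bhm} proved it for groups whose integral homology is finitely generated in each degree. Injectivity in ii) is part of the Farrell--Jones conjecture; see \cite{survey}.

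The proof in \cite{source} constructs a theory $\kappa$ of $\C$-algebras and a character $K\to\kappa$, and makes both equivariant. It identifies the character, for finite dimensional algebras, with Karoubi's multiplicative Chern character, whose rational injectivity on number rings is known from a comparison with the Borel regulator \cite{karast}. It then computes equivariant $\kappa$-homology from equivariant topological $K$-theory and cyclic homology.

We replace the character by a ring homomorphism. Let $\cR=\C\cdot 1+\cL^1$ and let $e$ be an orthogonal projection of rank one. Each embedding $\sigma:F\to\C$ gives a homomorphism $F\to\cL^1$, $x\mapsto\sigma(x)e$. Writing $\cE=\cE(G,\fin)$ and $M_\Q=M\otimes\Q$, we obtain a commutative square
\begin{equation}\label{intro:square}
\begin{CD}
H_n^G(\cE,K(F))_\Q @>>> \prod_\sigma H_n^G(\cE,K(\cR:\cL^1))_\Q\\
@VVV @VVV\\
K_n(F[G])_\Q @>>> \prod_\sigma K_n(\cR[G]:\cL^1[G])_\Q.
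\end{CD}
\end{equation}
The top map is injective for every $G$, because the integral defining Borel's cocycle on $GL(\C)$ makes sense on $GL(\cR)$ as well. Under the hypothesis of the theorem, the right hand map is injective by the four lemma. Hence the left hand map is injective.

The regulator is thus used only as a class in group cohomology. It is never lifted to spectra, made equivariant, or compared with a Chern character. We need neither $\kappa$, nor multiplicative $K$-theory, nor the computation of equivariant topological $K$-theory, nor the passage to cyclotomic extensions of $F$. We do quote theorems of Borel, L\"uck, Corti\~nas--Thom, L\"uck--Reich and Yu. All of them also enter the proof in \cite{source}, the first by way of \cite{karast}.

Several ideas are borrowed. The integral formula for the Borel class is due to Karoubi and Hamida \cite{karast,hamida}, and secondary classes attached to traces on Banach algebras go back to Karoubi's work. The character of \cite{source} factors through $K(\cB:\cL^1)$, so it is implicit there that trace class operators detect the rational $K$-theory of number fields; our point is that this has a short direct proof and can take the place of the character. The use of L\"uck's formula follows \cite{source}, and our diagram chase is the one in \cite[\S4]{source}, with relative $K$-theory in place of $\kappa$. That paper also has variants of Theorem \ref{thm:main} with a hypothesis on the image of a Chern character, which we do not consider.

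In Section \ref{sec:borel} we extend the Borel cocycle to $\cR$. The top and right hand maps of \eqref{intro:square} are treated in Sections \ref{sec:coeff} and \ref{sec:ass} (Propositions \ref{prop:top} and \ref{prop:right}). Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{The Borel cocycle on trace class operators}\label{sec:borel}

Throughout, $K$ is nonconnective $K$-theory. We use its functoriality for homomorphisms $f:A\to B$ of unital $\Q$-algebras which need not preserve $1$. Such an $f$ acts through the summand $K(A)$ of $K(A\times\Q)$ and the unital homomorphism
\[
A\times\Q\to B,\qquad (a,y)\mapsto f(a)+y(1-f(1)).
\]
On general linear groups it gives $g\mapsto f(g)+1-f(1)$. The same convention applies to any functor that preserves finite products, and natural transformations between such functors commute with the maps so defined.

\subsection{Definition of the cocycle}
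With the norm $\|\lambda+a\|=|\lambda|+\|a\|_1$, the algebra $\cR=\C\cdot1+\cL^1$ is a Banach $*$-algebra. It has an augmentation $\epsilon$ and a continuous trace $\tr$,
\[
\epsilon(\lambda+a)=\lambda,\qquad \tr(\lambda+a)=\Tr(a).
\]
We extend $\tr$ to matrices by summing over the diagonal. Suppose that $x\in M_N\cR$ is invertible in $M_N\cB$. Then the scalar matrix $\lambda=\epsilon(x)$ is invertible modulo $M_N\cL^1$, and hence invertible. The identity $x^{-1}=\lambda^{-1}-\lambda^{-1}(x-\lambda)x^{-1}$ now shows that $x\in GL_N(\cR)$.

Let $q\ge3$ be odd and $g_0,\dots,g_q\in GL_N(\cR)$. A convex combination of positive invertible operators is invertible, so
\[
h(t)=\sum_{i=0}^q t_i\,g_ig_i^*
\]
is a smooth map from the standard simplex $\Delta^q$ to $GL_N(\cR)$. Put
\begin{equation}\label{eq:cocycle}
b_q(g_0,\dots,g_q)=\int_{\Delta^q}\tr\big((h^{-1}dh)^q\big).
\end{equation}

\begin{lem}\label{lem:cocycle}
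Formula \eqref{eq:cocycle} defines a homogeneous $q$-cocycle of the discrete group $GL(\cR)$ with values in $\C$.
\end{lem}
\begin{proof}
Write $\omega=h^{-1}dh$. Replacing each $g_i$ by $g_i\oplus1$ replaces $\omega$ by $\omega\oplus0$, so $b_q$ does not depend on $N$. Replacing each $g_i$ by $gg_i$ replaces $\omega$ by $(g^*)^{-1}\omega g^*$, so $b_q$ is left invariant.

Given $g_0,\dots,g_{q+1}$, define $h$ and $\omega$ in the same way on $\Delta^{q+1}$. Since $d\omega=-\omega^2$ and $q$ is odd, we have $d\,\tr(\omega^q)=-\tr(\omega^{q+1})$. This form is zero, because the trace property gives $\tr(\omega\cdot\omega^q)=(-1)^q\tr(\omega^q\cdot\omega)$. Stokes' formula on $\Delta^{q+1}$ is then the cocycle identity.
\end{proof}

Pairing $b_q$ with the Hurewicz map $K_q(\cR)\to H_q(GL(\cR),\Z)$, we get a homomorphism $\beta_q:K_q(\cR)\to\C$.

\subsection{Number fields}
Formula \eqref{eq:cocycle}, applied to complex matrices and their usual trace, gives a cocycle $b_q^\C$ of $GL(\C)$ and a homomorphism $\beta_q^\C:K_q(\C)\to\C$. The class of $b_q^\C$ is a nonzero multiple of the universal Borel class \cite{hamida}. Borel's theorem can therefore be stated as follows.

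\begin{thm}[{\cite{borel}; see \cite[Chapter 9]{burgos}}]\label{thm:borel}
Let $F$ be a number field and $q\ge2$. If $q$ is even, then $K_q(F)_\Q=0$. If $q$ is odd, then the map
\[
K_q(F)_\Q\to\C^{\hom(F,\C)},\qquad x\mapsto(\beta_q^\C(\sigma_*x))_\sigma
\]
is injective.
\end{thm}

For a unital homomorphism $\sigma:D\to\C$, define
\[
j_\sigma:D\to\cR,\qquad j_\sigma(x)=\sigma(x)e.
\]

\begin{prop}\label{prop:fields}
Let $D$ be a finite product of number fields. For every $q\in\Z$, the maps $j_\sigma$ induce a monomorphism
\[
K_q(D)_\Q\to\prod_{\sigma\in\hom(D,\C)}K_q(\cR)_\Q.
\]
\end{prop}
\begin{proof}
Each $\sigma$ factors through exactly one factor of $D$, so we may assume that $D$ is a field. The source vanishes if $q<0$, and also if $q\ge2$ is even.

For $q=0$, the trace $K_0(\cR)\to\C$ sends $j_{\sigma*}[1]=[e]$ to $1$.

For $q=1$, consider the Fredholm determinant $g\mapsto\det(\epsilon(g)^{-1}g)$ on $GL(\cR)$. It is a homomorphism, since $\det$ is multiplicative and invariant under conjugation. The induced map $K_1(\cR)\to\C^*$ sends $j_{\sigma*}[x]$ to $\sigma(x)$ for all $x\in D^*=K_1(D)$. So each $j_{\sigma*}$ is injective on $K_1$.

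Finally let $q\ge3$ be odd. The map $j_{\sigma*}$ is induced by the group homomorphism $g\mapsto\sigma(g)e+(1-e)$. Given $g_0,\dots,g_q\in GL_N(D)$, let $h_\sigma=\sum t_i\sigma(g_i)\sigma(g_i)^*$. The function $h$ attached to the images of the $g_i$ in $GL_N(\cR)$ is $h_\sigma e+(1-e)$, and thus
\[
(h^{-1}dh)^q=(h_\sigma^{-1}dh_\sigma)^q\,e.
\]
As $\Tr(e)=1$, the pullbacks of $b_q$ and $b_q^\C$ to $GL(D)$ are equal. Hence $\beta_qj_{\sigma*}=\beta_q^\C\sigma_*$, and Theorem \ref{thm:borel} applies.
\end{proof}

\section{Rational injectivity of the change of coefficients}\label{sec:coeff}

We recall the notation for equivariant homology from \cite[\S2.1]{cortar}. Let $E$ be one of $K$, $KH$, their relative term $K^{\nil}=\mathrm{hofiber}(K\to KH)$, or cyclic homology $HC$ over $\Q$, regarded as a functor from linear categories to spectra. For a unital ring $A$, the homology theory $H^G_*(-,E(A))$ is associated with the $\org$-spectrum
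\[
G/H\mapsto E(A[\cG(G/H)])\simeq E(A[H]),
\]
where $\cG(G/H)$ is the transport groupoid. The assembly maps are induced by the projection to a point.

We write $E(\cR:\cL^1)$ for the fiber of the map of $\org$-spectra induced by $\epsilon:\cR\to\C$. Since $\epsilon$ splits, there is a decomposition, natural in the $G$-complex $X$,
\begin{equation}\label{eq:split}
H_*^G(X,E(\cR))=H_*^G(X,E(\cR:\cL^1))\oplus H_*^G(X,E(\C)).
\end{equation}
Because $KH$ satisfies excision, $KH(\cR:\cL^1)$ is the $\org$-spectrum $KH(\cL^1)$ of \eqref{intro:kh}. Because $\epsilon j_\sigma=0$, the map $j_\sigma$ sends $H_*^G(X,K(F))$ into the first summand of \eqref{eq:split} for $E=K$. Taking $X=\cE$ and $X=pt$ gives the square \eqref{intro:square}.

For a finite cyclic subgroup $C\subset G$, let $Z_GC$ be its centralizer and $W_GC=N_GC/Z_GC$. The latter group is finite, as it embeds in $\mathrm{Aut}(C)$.

\begin{thm}[{\cite[Theorem 0.3]{luck}; see \cite[Theorem 1.13, Remark 1.14]{lr}}]\label{thm:luck}
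For a unital $\Q$-algebra $A$ there is an isomorphism, natural in $A$,
\[
H_n^G(\cE,K(A))_\Q\cong\bigoplus_{s+q=n}\ \bigoplus_{(C)}H_s(Z_GC,\Q)\otimes_{\Q[W_GC]}\theta_C\cdot K_q(A[C])_\Q.
\]
Here $(C)$ runs over the conjugacy classes of finite cyclic subgroups, and $\theta_C$ is an idempotent of the rational Burnside ring of $C$ which does not depend on $A$. The map $\cE(G,\{1\})\to\cE$ identifies $H_n^G(\cE(G,\{1\}),K(A))_\Q$ with the sum of the terms with $C=\{1\}$.
\end{thm}

\begin{prop}\label{prop:top}
For every group $G$, number field $F$ and integer $n$, the top map of \eqref{intro:square} is injective.
\end{prop}
\begin{proof}
By \eqref{eq:split} we may replace $K(\cR:\cL^1)$ by $K(\cR)$. The functor $H_s(Z_GC,\Q)\otimes_{\Q[W_GC]}-$ is exact, since $W_GC$ is finite. So by Theorem \ref{thm:luck} it is enough to show that
\begin{equation}\label{map:cyclic}
K_q(F[C])_\Q\to\prod_{\sigma\in\hom(F,\C)}K_q(\cR[C])_\Q
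\end{equation}
is injective for each finite cyclic group $C$ and each $q$.

The ring $D=F[C]$ is a finite product of number fields. A unital homomorphism $\phi:D\to\C$ consists of an embedding $\sigma:F\to\C$ and a character $\chi:C\to\C^*$, and $j_\phi$ is the composite
\[
F[C]\xrightarrow{\ j_\sigma[C]\ }\cR[C]\longrightarrow\cR,
\]
where the second map sends $\sum r_cc$ to $\sum\chi(c)r_c$. Thus the monomorphism of Proposition \ref{prop:fields} factors through \eqref{map:cyclic}.
\end{proof}

\section{Rational injectivity of assembly with trace class coefficients}\label{sec:ass}

The Goodwillie--Jones character to negative cyclic homology induces a natural map $\nu:K^{\nil}\to\Sigma HC$ of functors on $\Q$-linear categories \cite[\S8.2]{corel}. We need the following two results.

\begin{thm}[Corti\~nas--Thom \cite{ct}]\label{thm:ct}
Let $A$ be a $\C$-algebra and $I=\cL^1\otimes_\C A$.
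\begin{itemize}
\item[i)] For every unital $\Q$-algebra $S$ containing $I$ as an ideal, the map $\nu:K^{\nil}(S:I)\to\Sigma HC(S:I)$ is an equivalence.
\item[ii)] There is a zig-zag of equivalences $KH(I)\simeq\Omega^2KH(I)$. Each step is induced by a homomorphism, or is the connecting map of an extension, obtained by tensoring with $A$ a homomorphism or extension of $\C$-algebras that does not depend on $A$.
\end{itemize}
\end{thm}

Part i) expresses that the fiber of $\nu$ vanishes on $I$ \cite[Proposition 3.1.4, Theorem 6.5.3(i)]{ct} and satisfies excision (\cite{excision}, \cite[\S8.2]{corel}). Part ii) is the periodicity in \cite[Theorem 6.5.3]{ct}. The zig-zag comes from the corner embedding into the smooth compact operators and from the smooth Toeplitz and path extensions; see the proof of \cite[Corollary 9.2.2]{friendly}.

\begin{thm}[{L\"uck--Reich \cite[Theorem 1.7]{lr}}]\label{thm:hc}
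For every unital $\Q$-algebra $A$, the assembly map $H_*^G(\cE,HC(A))\to HC_*(A[G])$ is split injective.
\end{thm}

\begin{prop}\label{prop:right}
Under the hypothesis of Theorem \ref{thm:main}, the assembly map
\[
H_n^G(\cE,K(\cR:\cL^1))_\Q\to K_n(\cR[G]:\cL^1[G])_\Q
\]
is injective.
\end{prop}
\begin{proof}
A map of $\org$-spectra is an equivalence if it is one on each orbit $G/H$. So Theorem \ref{thm:ct} i), with $A=\C[H]$ and $S=\cR[H]$, shows that $\nu$ is an equivalence of $\org$-spectra $K^{\nil}(\cR:\cL^1)\simeq\Sigma HC(\cR:\cL^1)$. The fibration $K^{\nil}\to K\to KH$ therefore gives a commutative diagram with exact columns, whose horizontal arrows are assembly maps:
\[
\begin{CD}
H_{n+1}^G(\cE,KH(\cL^1))_\Q @>{\alpha_1}>> KH_{n+1}(\cL^1[G])_\Q\\
@VVV @VVV\\
H_{n-1}^G(\cE,HC(\cR:\cL^1)) @>{\alpha_2}>> HC_{n-1}(\cR[G]:\cL^1[G])\\
@VVV @VVV\\
H_n^G(\cE,K(\cR:\cL^1))_\Q @>{\alpha_3}>> K_n(\cR[G]:\cL^1[G])_\Q\\
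@VVV @VVV\\
H_n^G(\cE,KH(\cL^1))_\Q @>{\alpha_4}>> KH_n(\cL^1[G])_\Q.
\end{CD}
\]

The homomorphisms and extensions of Theorem \ref{thm:ct} ii), used as coefficients, give a zig-zag of maps of $\org$-spectra from $KH(\cL^1)$ to $\Omega^2KH(\cL^1)$. Taking $A=\C[H]$, we see that these maps are equivalences. Hence the assembly map \eqref{intro:kh} depends, up to isomorphism, only on the parity of $p$. Since $n+1\equiv p\pmod2$, the map $\alpha_1$ is surjective.

The map $\alpha_2$ is injective by Theorem \ref{thm:hc} for $A=\cR$ and \eqref{eq:split}. The map $\alpha_4$ is injective by Yu's theorem. By the four lemma, $\alpha_3$ is injective.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The top and right hand maps of \eqref{intro:square} are injective, by Propositions \ref{prop:top} and \ref{prop:right}. Hence so is the left hand map, which proves ii).

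For i), recall that for any unital ring $A$ there is a natural isomorphism
\[
H_n^G(\cE(G,\{1\}),K(A))_\Q\cong\bigoplus_{s+q=n}H_s(G,\Q)\otimes K_q(A).
\]
The map $K_q(\Z)_\Q\to K_q(\Q)_\Q$ is injective for every $q$. For $q\le0$ it is an isomorphism. For $q\ge1$ this follows from Quillen's localization sequence and the finiteness of the positive $K$-groups of finite fields. Thus the first map in
\begin{multline*}
H_n^G(\cE(G,\{1\}),K(\Z))_\Q\to H_n^G(\cE(G,\{1\}),K(\Q))_\Q\\
\to H_n^G(\cE,K(\Q))_\Q\to K_n(\Q[G])_\Q
\end{multline*}
is injective. The second is injective by Theorem \ref{thm:luck}, and the third by part ii) with $F=\Q$. The composite factors through the assembly map in i), which is therefore injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{balu} A. Bartels and W. L\"uck, \emph{Isomorphism conjecture for homotopy $K$-theory and groups acting on trees}, J. Pure Appl. Algebra \textbf{205} (2006), 660--696.

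\bibitem{bhm} M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--539.

\bibitem{borel} A. Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem{burgos} J. I. Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, Amer. Math. Soc., 2002.

\bibitem{excision} G. Corti\~nas, \emph{The obstruction to excision in $K$-theory and in cyclic homology}, Invent. Math. \textbf{164} (2006), 143--173.

\bibitem{friendly} G. Corti\~nas, \emph{Algebraic v. topological $K$-theory: a friendly match}, Lecture Notes in Math. 2008, Springer, 2011, 103--165. Numbering as in arXiv:0903.3983.

\bibitem{corel} G. Corti\~nas and E. Ellis, \emph{Isomorphism conjectures with proper coefficients}, J. Pure Appl. Algebra \textbf{218} (2014), 1224--1263.

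\bibitem{cortar} G. Corti\~nas and G. Tartaglia, \emph{Operator ideals and assembly maps in $K$-theory}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1089--1099. Numbering as in arXiv:1202.4999.

\bibitem{source} G. Corti\~nas and G. Tartaglia, \emph{Trace class operators, regulators, and assembly maps in $K$-theory}, Doc. Math. \textbf{19} (2014), 439--455; arXiv:1305.1771.

\bibitem{ct} G. Corti\~nas and A. Thom, \emph{Comparison between algebraic and topological $K$-theory of locally convex algebras}, Adv. Math. \textbf{218} (2008), 266--307.

\bibitem{hamida} N. Hamida, \emph{Description explicite du r\'egulateur de Borel}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 169--172.

\bibitem{karast} M. Karoubi, \emph{Homologie cyclique et $K$-th\'eorie}, Ast\'erisque \textbf{149} (1987).

\bibitem{luck} W. L\"uck, \emph{Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory}, J. Reine Angew. Math. \textbf{543} (2002), 193--234.

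\bibitem{survey} W. L\"uck and H. Reich, \emph{The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005, 703--842.

\bibitem{lr} W. L\"uck and H. Reich, \emph{Detecting $K$-theory by cyclic homology}, Proc. London Math. Soc. (3) \textbf{93} (2006), 593--634.

\bibitem{yu} G. Yu, \emph{The Novikov conjecture for algebraic $K$-theory of the group algebra over the ring of Schatten class operators}, Adv. Math. \textbf{307} (2017), 727--753.

\end{thebibliography}

\end{document}
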